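\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\theenumi}{\roman{enumi}}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\bP{{\mathbf P}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\X{{\mathcal X}}
\def\cH{{\mathcal H}}
\def\h{{\mathfrak h}}
\def\G{{\Gamma}}
\def\Sp{{\mathrm{Sp}}}
\def\GL{{\mathrm{GL}}}
\def\DR{{\mathrm{DR}}}
\newcommand\Griff{\operatorname{Griff}}
\newcommand\Gr{\operatorname{Gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Griffiths groups of five dimensional jacobians]
{Griffiths groups of jacobians of genus five and of intermediate jacobians
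of cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

We show that the Griffiths group has infinite rank for two classical families of
abelian varieties: the jacobians of very general curves of genus five, and the
intermediate jacobians of very general cubic threefolds.

Suppose that $X$ is a smooth complex projective variety. Its Griffiths group
$\Griff^r(X)$ consists of the homologically trivial cycles of codimension $r$,
taken modulo algebraic equivalence. All cycles in this paper have rational
coefficients. When $X$ is an abelian variety, denote by $CH^r_{(s)}(X)$ the
subspace of $CH^r(X)$ on which pullback along multiplication by $n$ acts as
$n^{2r-s}$ for all $n$. Elements of $CH^r_{(2)}(X)$ are homologically trivial and
have trivial Abel--Jacobi invariant.

Ceresa \cite{ceresa} proved that the jacobian of a very general curve of genus
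$g\ge 3$ has a non-zero Griffiths group. When $g=3$, Nori \cite{nori} and Bardelli
\cite{bardelli} showed that this group has infinite rank. Nori's proof uses the
fact that the principally polarized varieties isogenous to such a jacobian are
again jacobians, which is false in higher genus. For $g>3$, further non-zero
classes were found by Fakhruddin \cite{fakhruddin}, Ikeda \cite{ikeda} and Voisin
\cite{voisin}. These all lie in the tautological ring, which is finite dimensional
\cite{beauville:taut}. To our knowledge, it was not known for any $g>3$ whether
the rank is infinite. The situation for the intermediate jacobian of a cubic
threefold is similar. The Fano surface of lines provides a non-zero class
\cite{vdgk}, but infinite generation does not appear to have been known.

\begin{bigtheorem}
\label{th:main}
Suppose that $X$ is one of the following:
\begin{enumerate}
\item the jacobian of a very general curve of genus $5$;
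\item the jacobian of a very general hyperelliptic curve of genus $5$;
\item the intermediate jacobian of a very general cubic threefold;
\item a very general member of an irreducible subvariety of codimension at most
$2$ of the moduli space of principally polarized abelian fivefolds.
\end{enumerate}
Then, for $r=3$ and $r=4$, the image of $CH^r_{(2)}(X)$ in $\Griff^r(X)$ is
infinite dimensional.
\end{bigtheorem}

\begin{remark}
We add three comments.
\begin{enumerate}
\item[(a)] The closest earlier result is that of Fakhruddin \cite{fakhruddin}, who
used Prym curves and isogenies to prove infinite generation for the very general
abelian fivefold. This is the codimension $0$ case of (iv). It gives no information
about a prescribed proper subvariety of the $15$ dimensional moduli space, because
cycles can become algebraically equivalent when specialized. The families in (i),
(ii) and (iii) have dimensions $12$, $9$ and $10$.
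\item[(b)] In contrast with the cycles of Nori, none of these cycles is detected by
the Abel--Jacobi map.
\item[(c)] We do not settle the question for jacobians of genus $4$ or of genus at
least $6$. The proof needs the vanishing in Lemma~\ref{lem:kostant}, which fails in
dimension $4$, and the dominance of the Prym map, which fails in dimension at least
$6$.
\end{enumerate}
\end{remark}

The four cases follow from a single criterion. Denote by $\A$ the moduli space of
principally polarized abelian fivefolds with a level $3$ structure. Its tangent
space at $X$ is $S^2V^*$, where $V=H^{1,0}(X)$. Call an irreducible subvariety $B$
of $\A$ {\it admissible} if its tangent space at a general point contains $S^2W$
for some two dimensional subspace $W$ of $V^*$. For example, the products of a
fixed principally polarized threefold with a varying principally polarized surface
form an admissible subvariety.

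\begin{bigtheorem}
\label{th:criterion}
Suppose that $Y$ is an irreducible closed subvariety of $\A$ that contains an
admissible subvariety. If $X$ is a very general member of $Y$, then the image of
$CH^r_{(2)}(X)$ in $\Griff^r(X)$ is infinite dimensional for $r=3$ and $r=4$.
\end{bigtheorem}

There is also a consequence for two familiar fourfolds.

\begin{bigcorollary}
\label{cor:fourfolds}
If $C$ is a very general curve of genus $5$ and $F$ is the surface of lines on a
very general cubic threefold, then $\Griff^3(C^4)$ and $\Griff^3(F\times F)$ are
infinite dimensional.
\end{bigcorollary}

Our cycles, like Fakhruddin's, are the images of Prym curves under isogenies. To
separate them we use an infinitesimal invariant, which takes values in an
irreducible automorphic vector bundle $\E$ over $\A$. In
Section~\ref{sec:invariants} we construct, along an admissible subvariety, a
non-zero linear form on $\E$ that kills the invariants of algebraically trivial
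cycles. The invariant of the Prym curve is never computed. We show that it is
non-zero (Section~\ref{sec:topology}) and deduce that it is singular along a
divisor (Section~\ref{sec:singular}). In Section~\ref{sec:proofs}, Hecke
correspondences move this singularity to wherever it is needed.

\section{Notation and Conventions}

Varieties are defined over $\C$. A very general point of a variety is one that
lies outside a countable union of proper closed subvarieties. We use two standard
facts about a cycle $Z$ on the total space of a smooth projective family over a
smooth base. The points $s$ at which the restriction $Z_s$ is algebraically trivial
form a countable union of closed subvarieties. If this union is the whole base,
then $Z$ is algebraically trivial on the geometric generic fiber.

Write $\A=\G\backslash\h$, where $\h$ is the Siegel space of genus $5$ and $\G$ is
the level $3$ subgroup of $\Sp_{10}(\Z)$. At a point of $\h$, the polarization
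identifies $H^{a,b}$ with $\Lambda^aV\otimes\Lambda^bV^*$. A tangent vector
$u\in S^2V^*$ is a map $V\to V^*$. It extends to a derivation
$H^{a,b}\to H^{a-1,b+1}$ that kills $V^*$. We denote the primitive part of
$\bigoplus_{a+b=4}H^{a,b}$ by $P=\bigoplus P^{a,b}$. The polarization puts
$P^{a,b}$ and $P^{b,a}$ in duality, and each $u$ is skew adjoint.

The stabilizer in $\Sp_{10}(\R)$ of a point of $\h$ is the unitary group of $V$.
Every rational representation of $\GL(V)$ thus determines a homogeneous vector
bundle on $\h$, and this descends to an algebraic vector bundle on $\A$. Highest
weights are normalized so that $V$ has highest weight $(1,0,0,0,0)$.

\section{Invariants of Families of $1$-Cycles}
\label{sec:invariants}

\subsection{Koszul complexes}

A linear map $T\to S^2V^*$ makes $P$ a module over the abelian Lie algebra $T$. The
cochain complex of this module is the direct sum of the complexes $K_p(T)$, where
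$$
K_p^k(T)=\Lambda^kT^*\otimes P^{p-k,\,4-p+k}.
$$
Set $E(T)=H^2(K_3(T))$, a subquotient of $\Lambda^2T^*\otimes P^{1,3}$, and put
$E=E(S^2V^*)$. Denote the vector bundle associated with $E$ by $\E$.

\begin{lemma}
\label{lem:kostant}
The $\GL(V)$-module $E$ is irreducible, with highest weight
$$
(4,1,-1,-1,-1).
$$
All other groups $H^k(K_p(S^2V^*))$ with $k\le2$ and $p\ge3$ vanish.
\end{lemma}

\begin{proof}
The space $P$ is the irreducible representation of $\mathfrak{sp}_{10}$ with
highest weight $\lambda=(1,1,1,1,0)$, and $S^2V^*$ is the nilradical of a parabolic
subalgebra with Levi factor $\mathfrak{gl}(V^*)$. By Kostant's theorem
\cite{kostant}, $H^k(S^2V^*,P)$ is the sum of the irreducible $\GL(V^*)$-modules
with highest weights $w(\lambda+\rho)-\rho$. Here $\rho=(5,4,3,2,1)$, and $w$ runs
over the Weyl group elements of length $k$ for which $w(\lambda+\rho)$ is
decreasing. There is one such $w$ for each of $k=0,1,2$, and $w(\lambda+\rho)$ is,
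respectively,
$$
(6,5,4,3,1),\quad (6,5,4,3,-1),\quad (6,5,4,1,-3).
$$
As $\GL(V)$-modules, the three cohomology groups therefore have highest weights
$$
(0,-1,-1,-1,-1),\quad (2,-1,-1,-1,-1),\quad (4,1,-1,-1,-1).
$$
A scalar $t\in\GL(V)$ acts on $K_p(S^2V^*)$ by $t^{2p-4}$. So these modules occur
for $p=0$, $1$ and $3$, respectively.
\end{proof}

\subsection{The classes $c(Z)$ and $\delta(Z)$}

Suppose that $S$ is a smooth variety with a morphism to $\A$, and that
$f:\X\to S$ is the pullback of the universal family. Let $\bP$ be the primitive
part of $R^4f_*\C$, and $\DR(\bP)$ its holomorphic de Rham complex, with the Hodge
filtration. The fiber of $\Gr_F^p\DR(\bP)$ at $s$ is $K_p(T_sS)$.

Filter the forms on $\X$ by $L^a=f^*\Omega^a_S\wedge\Omega_\X^{\bullet-a}$. The
spectral sequence that converges to $R^qf_*\Omega^p_\X$ has $E_1$ terms
$\Omega_S^a\otimes\cH^{p-a,q}$, where $\cH^{i,j}$ denotes a Hodge bundle, and its
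first differential is the Koszul differential. For the complex
$\Omega_\X^{\ge p}$, the $j$th row of $E_1$ is $F^p\DR(R^jf_*\C)$. These
descriptions hold for all smooth projective families. In our case, multiplication
by $n$ acts on the $j$th row by $n^j$, and so splits $Rf_*\Omega_\X^{\ge p}$ into
the sum of the complexes $F^p\DR(R^jf_*\C)[-j]$.

A cycle $Z\in CH^4(\X)$ has a class in $\mathbb H^8(\X,\Omega_\X^{\ge4})$. Take its
component with $j=6$, apply the inverse of the Lefschetz isomorphism
$R^4f_*\C\to R^6f_*\C$, and project to $\bP$. The result is a class
$$
\tilde c(Z)\in \mathbb H^2(S,F^3\DR(\bP)).
$$
Forgetting the filtration, or passing to $\Gr_F^3$ and evaluating at $s$, we obtain
$$
c(Z)\in H^2(S,\bP)\quad\text{and}\quad \delta_s(Z)\in E(T_sS).
$$
These classes commute with base change. They also commute, up to a non-zero
rational factor, with isogenies that preserve the polarization up to a multiple.
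The class $c(Z)$ is a component of the topological class of $Z$. The class
$\delta_s(Z)$ is computed from the class of $Z$ in $R^4f_*\Omega_\X^4$. In
particular, when $S\to\A$ is \'etale, the $\delta_s(Z)$ form an algebraic section
$\delta(Z)$ of $\E$ over $S$.

The group $CH^4(\X)$ is the sum of the eigenspaces $CH^4_{(i)}(\X)$, defined as in
the case of a point \cite{deninger-murre}. The classes above depend only on the
component of $Z$ in $CH^4_{(2)}(\X)$.

\begin{lemma}
\label{lem:detect}
If $S\to\A$ is \'etale and $c(Z)\ne0$, then $\delta(Z)\neq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kostant}, the cohomology sheaves of $F^3\DR(\bP)$ vanish in
degrees $0$ and $1$, and the one in degree $2$ injects into $\E$. Hence the map
$\mathbb H^2(S,F^3\DR(\bP))\to H^0(S,\E)$ is injective.
\end{proof}

\subsection{Algebraic equivalence}

Call an element of $E(T)$ {\it decomposable} if it is represented by a sum
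$\sum\nu_i\wedge\beta_i$, where $\nu_i\in T^*$ and each
$\beta_i\in T^*\otimes P^{1,3}$ is a cocycle of $K_2(T)$. The following principle
underlies the work of Ikeda \cite{ikeda} and Voisin \cite{voisin}. We prove it in
the form that we need.

\begin{proposition}
\label{prop:decomposable}
If $S$ is irreducible and $Z_s$ is algebraically trivial for every $s$, then
$\delta_s(Z)$ is decomposable for all $s$ in a dense Zariski open subset of $S$.
\end{proposition}

\begin{proof}
On the geometric generic fiber $X$ we can write $Z=\Xi_*(d_1-d_0)$, where $d_0$ and
$d_1$ are points of a smooth connected projective curve $D$ and
$\Xi\in CH^4(D\times X)$. Let $\pi$ be the projection to $X$. Subtracting
$d_0\times\pi_*\Xi$ from $\Xi$ does not change $\Xi_*(d_1-d_0)$, so we may assume
that $\pi_*\Xi=0$. After a dominant \'etale base change, these data and identities
extend over $S$, with $D$ the generic fiber of a smooth family $\D\to S$.

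The class of $\Xi$ is a section of the fourth direct image of
$\Omega^4_{\D\times_S\X}$. Consider its component in the generalized eigenspace on
which multiplication by $n$ on $\X$ has eigenvalue $n^6$. The restriction of this
component to a fiber is the K\"unneth component of $\Xi_s$ in
$H^2(D_s)\otimes H^6(X_s)$, which vanishes because $\pi_*\Xi=0$. So the component
lies in $L^1$. Its leading term is represented locally by a Koszul cocycle
$\beta'+\beta''$, where
$$
\beta'\in\Omega_S^1\otimes\cH^{1,0}(\D)\otimes\cH^{2,4}(\X),\qquad
\beta''\in\Omega_S^1\otimes\cH^{0,1}(\D)\otimes\cH^{3,3}(\X).
$$
Write $\beta'=\sum\omega_i\otimes\beta_i$, where $(\omega_i)$ is a local frame of
$\cH^{1,0}(\D)$. The part of the cocycle condition that lies in
$\Omega^2_S\otimes\cH^{1,0}(\D)\otimes\cH^{1,5}(\X)$ says that each $\beta_i$ is a
Koszul cocycle for the family $\X$.

Since $d_1-d_0$ has degree zero, its class also lies in $L^1$. Its leading term is
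represented by some $\nu\in\Omega_S^1\otimes\cH^{0,1}(\D)$. Cup product and
$\pi_*$ respect the filtration $L$, commute with multiplication by $n$, and induce
the corresponding fiberwise operations on $E_1$. The $n^6$ component of the class
of $Z$ is therefore represented by $\pm\sum\langle\nu,\omega_i\rangle\wedge\beta_i$.
The result follows, as the Lefschetz isomorphism and the primitive projection
commute with the Koszul differential.
\end{proof}

\subsection{The linear form attached to a plane}
\label{sec:form}

Suppose that $W\subset V^*$ is a plane with basis $x,y$. Choose a generator $w$ of
$\Lambda^3W^\perp\subset\Lambda^3V$, and set
$$
\alpha=w\otimes x\in H^{3,1},\qquad \xi=(x^2\wedge xy)\otimes\alpha.
$$
The element $\alpha$ is primitive, as $x$ vanishes on $W^\perp$, and it is killed
by $S^2W$. So, if $S^2W\subseteq T\subseteq S^2V^*$, then $\xi$ is a cycle in the
complex
$$
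\Lambda^3T\otimes P^{4,0}\to\Lambda^2T\otimes P^{3,1}\to T\otimes P^{2,2}
$$
dual to $K_3(T)$. It defines a linear form on $E(T)$ that is compatible with
restriction in $T$. We denote this form by $\ell$.

\begin{proposition}
\label{prop:form}
The form $\ell$ is non-zero on $E$. If $S^2W\subseteq T\subseteq S^2V^*$, then
$\ell$ vanishes on the decomposable elements of $E(T)$.
\end{proposition}

\begin{proof}
For the first assertion we must show that $\xi$ is not a boundary when $T=S^2V^*$.
Extend $x,y$ to a basis of $V^*$, and let $\epsilon_1,\dots,\epsilon_5$ be the
weights of these vectors under the diagonal torus. In these coordinates $\xi$ has
weight $(4,1,-1,-1,-1)$. Each weight of $\Lambda^3S^2V^*\otimes\Lambda^4V$ has the
form $\mu+\epsilon_i-(1,1,1,1,1)$, where $\mu$ is a weight of $\Lambda^3S^2V^*$. If
it were the weight of $\xi$, we would have $\mu+\epsilon_i=(5,2,0,0,0)$. Then $\mu$
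would be the weight $(3,3,0,0,0)$ of $\Lambda^3S^2W$, which is absurd.

For the second assertion, note that
$$
\ell(\nu\wedge\beta)=
\nu(x^2)\langle\beta,xy\otimes\alpha\rangle
-\nu(xy)\langle\beta,x^2\otimes\alpha\rangle.
$$
A cocycle $\beta$ vanishes on the image of the map
$$
\partial:\Lambda^2T\otimes P^{4,0}\to T\otimes P^{3,1},\qquad
(u\wedge u')\otimes\omega\mapsto u\otimes u'\omega-u'\otimes u\omega.
$$
Choose $x^*,y^*\in V$ that restrict to the basis of $W^*$ dual to $x,y$. Then
$x^2(x^*)=2x$, $xy(x^*)=y$, $xy(y^*)=x$, $y^2(y^*)=2y$ and $x^2(y^*)=0$.
Consequently
\begin{align*}
\partial\big((x^2\wedge xy)\otimes (w\wedge y^*)\big)&=x^2\otimes\alpha,\\
\partial\big(\tfrac12(x^2\wedge y^2)\otimes (w\wedge y^*)
-(x^2\wedge xy)\otimes (w\wedge x^*)\big)&=2\,xy\otimes\alpha.
\end{align*}
Thus $\ell(\nu\wedge\beta)=0$.
\end{proof}

\section{A Topological Computation}
\label{sec:topology}

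\subsection{The Prym cycle}

Suppose that $\widetilde C\to C$ is a connected \'etale double cover of a curve of
genus $6$, with involution $\iota$. Its Prym variety $X$ is a principally polarized
fivefold, and $z\mapsto z-\iota z$ defines a morphism $\phi:\widetilde C\to X$. The
moduli space $\mathcal R_6$ of such covers is irreducible of dimension $15$, and
the Prym map is dominant and generically finite \cite{donagi-smith}.

We can therefore fix a smooth irreducible variety $S$ that carries a family of such
covers, with a level $3$ structure on their Prym varieties, such that $S\to\A$ is a
finite \'etale cover of a dense Zariski open subset $U$. The map
$S\to\mathcal R_6$ is dominant and generically finite. From now on,
$Z\in CH^4_{(2)}(\X)$ denotes the component in $CH^4_{(2)}(\X)$ of the image under
$\phi$ of the family of curves $\widetilde C$.

\begin{proposition}
\label{prop:nonzero}
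The class $c(Z)\in H^2(S,\bP)$ is non-zero. Hence so is $\delta(Z)$.
\end{proposition}

A non-vanishing result of this kind is the basis of \cite{fakhruddin}. The proof
below adapts to Prym varieties the computation by Church and Farb
\cite{church-farb} of Johnson's higher invariants on commuting bounding pair maps.

\subsection{A surface bundle over a torus}

Write a closed oriented surface $\Sigma$ of genus $6$ as a union
$\Sigma_0\cup\Sigma_1\cup\Sigma_2$ of subsurfaces of genera $1$, $1$ and $2$, where
$\Sigma_{i-1}$ meets $\Sigma_i$ in two circles $c_i$ and $c_i'$. Orient these
circles so that $c_i$ and $c_i'$ are homologous, and parametrize them by $\R/\Z$.
Let $\widetilde\Sigma\to\Sigma$ be the double cover defined by intersection modulo
$2$ with a non-separating curve in a handle of $\Sigma_2$. The preimage
$\widetilde\Sigma_2$ of $\Sigma_2$ is connected. The preimage of
$\Sigma_0\cup\Sigma_1$ consists of two copies of it, which we label by the signs
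$\pm$.

For $\theta=(\theta_1,\theta_2)$ in $\T=(\R/\Z)^2$, cut $\widetilde\Sigma$ along
the lifts of the four circles and reglue it as follows. On each lift of $c_i$ or
$c_i'$, attach the point $z$ on the side of $\Sigma_{i-1}$ to the point
$z+\theta_i$ on the side of $\Sigma_i$. This defines a surface bundle $M\to\T$ with
a fiberwise involution $\iota$. The monodromy of $M/\iota$ is generated by the two
bounding pair maps $T_{c_i}^{\phantom{1}}T_{c_i'}^{-1}$. The monodromy of $M$ acts
trivially on $H_1(\widetilde\Sigma)$.

After passing to a finite cover of $\T$, this bundle is induced by a map to $S$. To
see this, consider the stable curve obtained from $\Sigma$ by pinching the four
circles. Its versal deformation has coordinates $t_1,\dots,t_{15}$, of which the
first four smooth the nodes given by $c_1,c_1',c_2,c_2'$. There is a non-zero
holomorphic function of $t$ away from whose zeros the curve is smooth and $S$ is a
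covering space of $\mathcal R_6$. For suitable small positive radii $r_j$, a single
monomial of this function dominates the sum of all the others on the torus
$\{|t_j|=r_j\}$. So the function has no zeros there. Inside this torus take a
two dimensional torus on which $t_1t_2$, $t_3t_4$ and $t_5,\dots,t_{15}$ are
constant. It has the required monodromy, the cover $\widetilde\Sigma\to\Sigma$
lifts it to $\mathcal R_6$, and a finite cover of it lifts to $S$.

\subsection{Proof of Proposition~\ref{prop:nonzero}}

Put $J=H_1(\widetilde\Sigma,\R/\Z)$ and $X=(1-\iota)J$. The bundle of Prym
varieties over $\T$ is $\T\times X$, so $\phi$ gives a map $M\to X$. By Poincar\'e
duality, it suffices to show that $\phi_*[M]\in H_4(X)$ pairs non-trivially with
some primitive $4$-form.

Choose a smooth map $\psi_0:\widetilde\Sigma\to J$ that induces the identity on
$H_1$. After a homotopy, we may assume that its restriction to each of the circles
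$c_i^\pm$ and $c_i'^\pm$ is a translate of the homomorphism $z\mapsto z[c_i^\pm]$.
Define $\psi:M\to J$ by
$$
\psi=
\begin{cases}
\psi_0 & \text{on }\T\times\widetilde\Sigma_2,\\
\psi_0+\theta_2[c_2^\pm] & \text{on }\T\times\Sigma_1^\pm,\\
\psi_0+\theta_1[c_1^\pm]+\theta_2[c_2^\pm] & \text{on }\T\times\Sigma_0^\pm.
\end{cases}
$$
These formulas agree along the seams.

The maps $\phi$ and $(1-\iota)\psi$ agree on the first homology of a fiber. Both
are null homotopic on the section of $M$ given by a point $z_0$ of
$\widetilde\Sigma_2$. For $\phi$, this is because integration along a fixed path in
$\widetilde\Sigma_2$ from $\iota z_0$ to $z_0$ lifts it to the universal cover of
$X$. Since $H_1(M)$ is generated by the fiber and the section, and since $X$ is a
torus, the two maps are homotopic.

Let $\Omega$ be a translation invariant $4$-form on $J$. The map $\psi$ has rank at
most $3$ outside $\T\times\Sigma_0^\pm$. Up to sign, the integral of
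$\psi^*\Omega$ over $\T\times\Sigma_0^\pm$ is the integral over $\Sigma_0^\pm$ of
the contraction of $\Omega$ with $c_1^\pm\wedge c_2^\pm$. This $2$-form descends to
the quotient of $J$ by the circle in the direction $c_1^\pm$, in which both
boundary components of $\Sigma_0^\pm$ are collapsed. If $a^\pm,b^\pm$ are the lifts
of a symplectic basis of a handle of $\Sigma_0$, it follows that, for a suitable
orientation of $\T$,
$$
\psi_*[M]=a^+\wedge b^+\wedge c_1^+\wedge c_2^+
+a^-\wedge b^-\wedge c_1^-\wedge c_2^-.
$$
Write $\bar v=v^+-v^-$. Then
$$
\phi_*[M]=2\,\bar a\wedge\bar b\wedge\bar c_1\wedge\bar c_2.
$$

The four circles $c_i^\pm$ together do not separate $\widetilde\Sigma$, so
$\bar c_1$ and $\bar c_2$ are independent. They are orthogonal to each other and to
$\bar a$ and $\bar b$, while $\bar a\cdot\bar b\ne0$. Hence there is a symplectic
basis $a_1,b_1,\dots,a_5,b_5$ of $H_1(X,\Q)$ in which $\phi_*[M]$ is a non-zero
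multiple of $a_1\wedge b_1\wedge a_2\wedge a_3$. This class pairs non-trivially
with the primitive form
$$
(a_1^*\wedge b_1^*-a_4^*\wedge b_4^*)\wedge a_2^*\wedge a_3^*.
$$
Thus $c(Z)\neq0$, and $\delta(Z)\ne0$ by Lemma~\ref{lem:detect}. \qed

\section{Singularities of the Prym Invariant}
\label{sec:singular}

Let $\widetilde U$ be the preimage of $U$ in $\h$. We regard $\delta=\delta(Z)$ as
a multivalued holomorphic section of $\E$ over $\widetilde U$, with finitely many
branches. Suppose that, near some point, $\h-\widetilde U$ is a smooth divisor,
given by $t=0$ in local coordinates $(t,z)$. Because $\delta$ is algebraic, each
branch has a convergent expansion
\begin{equation}
\label{eq:puiseux}
\delta=\sum_{m\in\frac1d\Z,\ m\ge m_0}e_m(z)\,t^m
\end{equation}
in a local frame of $\E$. Call the branch {\it singular} if $e_m\neq0$ for some $m$
that is not a non-negative integer.

We need the following vanishing theorem for vector valued Siegel modular forms.

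\begin{theorem}[Freitag \cite{freitag}]
\label{th:freitag}
If $k_5<0$, then the homogeneous bundle on $\h$ associated with the irreducible
$\GL(V)$-module of highest weight $(k_1,\dots,k_5)$ has no non-zero holomorphic
section that is invariant under $\Sp_{10}(\Z)$. \qed
\end{theorem}

The same then holds for every subgroup of finite index $N$. Indeed, the Cartan
product of the $N$ translates of a non-zero invariant section is a non-zero section
of highest weight $(Nk_1,\dots,Nk_5)$ that is invariant under $\Sp_{10}(\Z)$.

\begin{proposition}
\label{prop:singular}
Some branch of $\delta$ is singular along some divisor of $\h$.
\end{proposition}

\begin{proof}
Suppose not. Then every branch can be continued along all paths in the complement
of an analytic subset of $\h$ of codimension at least $2$. This complement is
simply connected. So, by Hartogs' theorem, each branch extends to a holomorphic
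section of $\E$ over $\h$. The group $\G$ permutes these finitely many sections, so
each is invariant under a subgroup of finite index. By Lemma~\ref{lem:kostant} and
Theorem~\ref{th:freitag}, they all vanish. This contradicts
Proposition~\ref{prop:nonzero}.
\end{proof}

\section{Proofs of the Main Results}
\label{sec:proofs}

\subsection{Hecke translates}

Suppose that $\gamma\in\Sp_{10}(\Q)$, and put $\G'=\G\cap\gamma^{-1}\G\gamma$. The
identity and $\gamma$ induce two finite \'etale maps
$\pi_1,\pi_\gamma:\G'\backslash\h\to\A$. An integer multiple of $\gamma$ induces an
isogeny between the two pullbacks of the universal family. Let $S_\gamma$ be the
pullback of $S$ along $\pi_\gamma$, regarded as \'etale over $\A$ by means of
$\pi_1$. Pulling back $Z$ along the isogeny gives a cycle
$$
Z_\gamma\in CH^4_{(2)}(\X_{S_\gamma}).
$$
After rescaling it, we have $\delta(Z_\gamma)=\gamma^*\delta$ as multivalued
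sections of $\E$ over $\gamma^{-1}\widetilde U$.

Now let $B$ be an admissible subvariety of $\A$. The pairs $(b,W)$ with
$S^2W\subseteq T_bB$ form a variety that dominates $B$. So there is an open ball
$\Delta$ in the smooth locus of $B$ on which the data $W,x,y,w$ of
Section~\ref{sec:form} can be chosen holomorphically, with $S^2W\subseteq T_bB$.
Lift $\Delta$ to $\h$. By Proposition~\ref{prop:form}, we obtain a nowhere
vanishing holomorphic linear form $\ell$ on $\E|_\Delta$.

The idea of distinguishing cycles by the places where they ramify goes back to
Clemens \cite{clemens} and Nori \cite{nori}. The irreducibility of $E$ allows us to
apply it along $\Delta$.

\begin{proposition}
\label{prop:independent}
For every $n$ there are elements $\gamma_1,\dots,\gamma_n$ of $\Sp_{10}(\Q)$, a
ball $\Delta_n\subseteq\Delta$ that is contained in each
$\gamma_i^{-1}\widetilde U$, and branches of the $\gamma_i^*\delta$ over
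$\Delta_n$, such that the functions $\varphi_i=\ell(\gamma_i^*\delta)$ are linearly
independent over $\C$.
\end{proposition}

\begin{proof}
We use induction on $n$, starting with $\Delta_0=\Delta$. By
Proposition~\ref{prop:singular}, there is a singular branch (\ref{eq:puiseux}). Let
$m$ be the least exponent with $e_m\ne0$ that is not a non-negative integer. Choose
a point $\tau$ of the divisor $t=0$ at which $e_m(\tau)\ne0$, and a point $b$ of
$\Delta_n$.

The elements $\gamma$ of $\Sp_{10}(\R)$ with $\gamma b=\tau$ form a torsor under
the connected group $U(5)$. Consider two conditions on such an element:
\begin{enumerate}
\item the form $\gamma^*dt$ is non-zero on $T_b\Delta$;
\item $\ell(\gamma^*e_m(\tau))\neq0$.
\end{enumerate}
The group $U(5)$ acts irreducibly on $S^2V^*$ and on $E$. So each condition fails
only on a proper real analytic subset, and some $\gamma$ satisfies both.

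By (i), $\gamma\Delta_n$ meets the divisor transversally at $\tau$. Transversality
and (ii) are open conditions, and $\Sp_{10}(\Q)$ is dense in $\Sp_{10}(\R)$. Hence
there is a $\gamma_{n+1}\in\Sp_{10}(\Q)$ that takes a point $b'\in\Delta_n$ to a
point $\tau'$ of the divisor near $\tau$, and that satisfies (i) and (ii) at $b'$
and $\tau'$.

Choose a disk in $\Delta_n$ through $b'$ on which the pullback of $t$ is a
coordinate. In the expansion of $\varphi_{n+1}=\ell(\gamma_{n+1}^*\delta)$ on this
disk, the coefficient of $t^m$ is $\ell(\gamma_{n+1}^*e_m(\tau'))\neq0$. So
$\varphi_{n+1}$ does not extend holomorphically to $b'$, whereas
$\varphi_1,\dots,\varphi_n$ are holomorphic there. Let $\Delta_{n+1}$ be a small
ball in $\Delta_n\cap\gamma_{n+1}^{-1}\widetilde U$ near $b'$. By analytic
continuation, $\varphi_1,\dots,\varphi_{n+1}$ are linearly independent on
$\Delta_{n+1}$.
\end{proof}

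\subsection{Proof of Theorem~\ref{th:criterion}}

Let $B\subseteq Y$ be admissible. Fix $n$, and choose the $\gamma_i$ and $\Delta_n$
as in Proposition~\ref{prop:independent}. The fiber product $S_n$ of the
$S_{\gamma_i}$ over $\A$ is \'etale over $\A$. All of the cycles $Z_{\gamma_i}$ are
defined over $S_n$, and the chosen branches lift $\Delta_n$ to $S_n$. Let $B_n$ be
the irreducible component of the preimage of $B$ that contains this lift. Let $Y_n$
be an irreducible component of the preimage of $Y$ that contains $B_n$. Since
$S_n\to\A$ is \'etale, $Y_n$ dominates $Y$.

Suppose that $Z'=\sum q_iZ_{\gamma_i}$, where $q_i\in\Q$, is algebraically trivial
on every fiber over $B_n$. Apply Proposition~\ref{prop:decomposable} to the smooth
locus of $B_n$. It shows that the image of $\delta_b(Z')$ in $E(T_bB)$ is
decomposable for $b$ in a dense subset of $\Delta_n$. By
Proposition~\ref{prop:form}, $\sum q_i\varphi_i=0$, so all $q_i$ vanish.

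Thus no non-trivial combination $Z'$ is algebraically trivial on every fiber over
$Y_n$. There are only countably many combinations, so the $n$ cycles are linearly
independent modulo algebraic equivalence on a very general fiber over $Y_n$. As $n$
is arbitrary, this proves the theorem for $r=4$.

The Fourier transform is an isomorphism $CH^4_{(2)}(X)\cong CH^3_{(2)}(X)$
\cite{beauville:chow}. It and its inverse are given by correspondences, and so
preserve algebraic equivalence. The case $r=3$ follows. \qed

\subsection{Proof of Theorem~\ref{th:main}}

In each case, let $Y$ be an irreducible component of the closure in $\A$ of the
locus in question. By Theorem~\ref{th:criterion}, it is enough to find an
admissible subvariety of $Y$.

Fix a hyperelliptic curve of genus $3$, with jacobian $X_0$. Attaching a curve of
genus $2$ to it at Weierstrass points gives a limit of smooth hyperelliptic curves
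of genus $5$. So the closure of the hyperelliptic locus contains the products of
$X_0$ with all principally polarized surfaces, and these form an admissible
subvariety. This proves (ii), and also (i). By a theorem of Collino \cite{collino},
the closure of the locus of intermediate jacobians of cubic threefolds contains the
jacobians of hyperelliptic curves of genus $5$. This proves (iii).

In case (iv), $Y$ is itself admissible. Its conormal space at a smooth point is
spanned by at most two quadratic forms on $V^*$. Any two quadrics in
$\mathbb P(V^*)=\mathbb P^4$ contain a common line $\mathbb P(W)$, and $S^2W$ is
then tangent to $Y$. \qed

\subsection{Proof of Corollary~\ref{cor:fourfolds}}

Let $X$ be the jacobian of $C$, or the intermediate jacobian of the cubic
threefold, and let $N$ be $C^4$ or $F\times F$ accordingly. There is a morphism
$N\to X$ whose image is a theta divisor $\Theta$. This is Riemann's theorem in the
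first case, and is proved in \cite{clemens-griffiths} in the second. By
\cite{kunnemann}, multiplication by a symmetric translate of $\Theta$ maps
$CH^3_{(2)}(X)$ onto $CH^4_{(2)}(X)$. So, modulo algebraic equivalence, each
element of $CH^4_{(2)}(X)$ is supported on $\Theta$, and is therefore the image of
a $1$-cycle on $N$. By Theorem~\ref{th:main}, the $1$-cycles on $N$ modulo
algebraic equivalence form an infinite dimensional space. The subspace
$\Griff^3(N)$ has finite codimension in it. \qed

\end{document}
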